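\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{framed}
\usepackage{hyperref}

\renewcommand{\paragraph}[1]{\vspace{6pt}\noindent\textbf{#1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rk}{rk}

\title{On isomorphism testing of odd order class-2 nilpotent groups:\\ a short proof via linear equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
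\maketitle

\begin{abstract}
Groups of nilpotency class $2$ have been the standard hard case of group isomorphism. Extending work of Sun (\emph{STOC}, 2023), Grochow, Qiao, Stange, and Sun (\emph{STOC}, 2025) proved that such groups of odd order $N$ can be tested for isomorphism in time $N^{O((\log N)^{8/9})}$. Their proof passes through tensor gadgets over $\Z/p^e\Z$, module isomorphism, and the structure theory of $*$-algebras.

We give a short, self-contained proof of their theorem, with the better bound $N^{O(\sqrt{\log N})}$. The algorithm is deterministic, and its only subroutine is integer linear algebra. The proof has two parts.
\begin{enumerate}
\item In a Lie ring of order $N$, some $O(\sqrt{\log N})$ elements generate the additive group modulo a subgroup $C$, and their pairwise brackets span a subgroup containing $[C,C]$.
\item Once the images of these elements and of $C$ are guessed correctly, a system of linear equations decides whether a partial map extends to an isomorphism. An isomorphism can therefore be built greedily. This follows from a form of Witt's extension theorem, which we prove by comparing two Gauss sums.
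\end{enumerate}
\end{abstract}

\section{Introduction}

The group isomorphism problem asks whether two multiplication tables of size $N\times N$ describe the same group up to relabelling. We treat groups of odd order in which every commutator is central. Such a group can be rewritten as an abelian group with an alternating bi-additive bracket, and an isomorphism then becomes an additive bijection $\varphi$ satisfying
\[
\varphi([u,v])=[\varphi(u),\varphi(v)]\qquad(\forall u,v).
\]
These equations are quadratic in $\varphi$. We show that, after a small amount of guessing, they can be solved by linear algebra.

\subsection{Motivations}

\paragraph{Class 2: improving on generator enumeration.}
Trying all images of a generating set takes time $N^{\log N+O(1)}$ \cite{Mil78}. For odd $p$, Sun \cite{Sun23} lowered the exponent to $O((\log N)^{5/6})$ for $p$-groups of class $2$ and exponent $p$. Ivanyos, Mendoza, Qiao, Sun, and Zhang \cite{IMQSZ24} reached $\widetilde O(\sqrt{\log N})$ for Frattini class $2$. Grochow, Qiao, Stange, and Sun \cite[Theorem~1.8]{GQSS25} covered all class-$2$ groups of odd order, with exponent $O((\log N)^{8/9})$. This last theorem is the one we reprove; the results of that paper on completeness and on integer tensors are independent of our topic. The same line of attack now also handles even order \cite{GIQS26,Sun26}.

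\paragraph{General groups: polynomial time.}
Very recently, Qiao and Zhang \cite{QZ26} gave a polynomial-time algorithm for all finite groups. Our running time is therefore not a record, and our aim is a proof that can be checked in a few pages. We know \cite{QZ26} only through the account in \cite{ZWZ26}. We use nothing from it, and the comparison of proofs in Section~\ref{sec:comments} concerns only the other papers.

\subsection{Class-2 Lie rings: two instructive examples}

\paragraph{Few brackets.}
Take $L=\F_p^{2n}\oplus\F_p$, with the bracket given by a symplectic form on the first summand and valued in the second. An automorphism that fixes two non-commuting elements fixes every bracket. What remains is to preserve a bilinear form whose values are known.

\paragraph{A large abelian subring.}
Take $L$ with basis $x,v_1,\dots,v_n,w_1,\dots,w_n$ over $\F_p$, where $[x,v_i]=w_i$ and all other pairs of basis elements commute. Here a few elements cannot pin down all the brackets. However, the bracket vanishes on the span of the $v_i$ and $w_i$, and compatibility with $[x,\cdot]$ is a linear condition once the image of $x$ is known.

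\medskip
Theorem~\ref{thm:frame} below says that these two mechanisms together account for every finite Lie ring.

\subsection{Our main results}

\begin{theorem}\label{thm:group}
There is a deterministic algorithm that takes the Cayley tables of two nilpotent groups of class at most $2$ and odd order $N$, and finds an isomorphism or reports that none exists, in time $N^{O(\sqrt{\log N})}$. In particular, its running time is $N^{O((\log N)^{8/9})}$.
\end{theorem}

By Baer's correspondence, this follows from the next theorem, which needs no nilpotency assumption.

\begin{theorem}\label{thm:lie}
There is a deterministic algorithm that takes the addition and bracket tables of two Lie rings of odd order $N$, and finds an isomorphism or reports that none exists, in time $N^{O(\sqrt{\log N})}$.
\end{theorem}

\subsection{Comments on previous works and techniques}\label{sec:comments}

\paragraph{Individualization and low rank.}
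The plan of Section~\ref{sec:frames} is due to Sun \cite{Sun23} and was refined in \cite{IMQSZ24,GQSS25}: random elements detect all forms of high rank, and the remaining forms vanish on a large subgroup. Our frames are a coordinate-free counterpart of the semi-canonical forms in those papers. The study of spaces of low rank matrices goes back to Flanders \cite{Fla62}, and the idea of repeatedly halving the maximum rank is taken from Haramaty and Shpilka \cite{HS10}.

We measure a form by the index of its radical, in place of the inner rank used in \cite{GQSS25}. Both steps then become counting arguments that are valid in any finite abelian group. This removes the Sylow decomposition, the gadgets, the passage to free modules, and the separate treatment of slices of large additive order.

\paragraph{Greedy extension in place of tuple isometry.}
The algorithms of \cite{Sun23,IMQSZ24,GQSS25,Sun26} rely on an algorithm for isometry of matrix tuples. In odd characteristic this is the algorithm of Ivanyos and Qiao \cite{IQ19} or its extension to rings \cite{GQSS25}. It solves a module isomorphism problem, computes the radical and simple factors of a $*$-algebra, treats the simple factors by type, and lifts the solution.

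We keep the underlying idea that isometries are the unitary elements of a ring of adjoint pairs \cite{BW12,IQ19}, but that ring now appears only in the correctness proof. Since we can afford to try every image of a single element, it is enough to recognize which partial maps extend. A Witt-type theorem, Lemma~\ref{lem:witt}, makes this a linear question. Extension theorems of this kind hold over much more general rings \cite{Rei75,Fir15}, so we do not claim the statement of that lemma as new. The direct proof given here uses no structure theory.

\section{Preliminaries}

Logarithms are to base $2$. We write $\langle S\rangle$ for the additive subgroup generated by $S$, and $\e(t)=\exp(2\pi\sqrt{-1}\,t)$.

\subsection{Characters and forms}

Let $A$ be a finite abelian group. A \emph{character} of $A$ is a homomorphism $A\to\Q/\Z$. We use the following standard facts.
\begin{itemize}
\item The characters form a group of order $|A|$. Taking common kernels is a bijection from groups of characters to subgroups of $A$, and the common kernel of $J$ has index $|J|$.
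\item $\sum_{a}\e(\chi(a))=0$ when $\chi\neq0$, and $\sum_{\chi}\e(\chi(a))=0$ when $a\neq0$.
\item A group of order at most $2^m$ is generated by $m$ elements. Hence a subgroup of $A$ of index at most $2^m$ is the common kernel of $m$ characters.
\end{itemize}
A \emph{form} on $A$ is a bi-additive map $f\colon A\times A\to\Q/\Z$. If $f$ is alternating, its \emph{radical} and \emph{rank} are
\[
\rad f=\{u\in A: f(u,A)=0\},\qquad \rk f=\log\,[A:\rad f].
\]
The rank need not be an integer. The characters $f(u,\cdot)$, for $u\in A$, form a group of order $2^{\rk f}$.

\subsection{Lie rings and Baer's correspondence}\label{sec:baer}

A \emph{Lie ring} is an abelian group with a bi-additive alternating bracket that satisfies the Jacobi identity. That identity will not be used. For subsets or tuples $S,T$, let $[S,T]$ be the additive subgroup generated by all $[u,v]$ with $u\in S$ and $v\in T$.

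We recall Baer's construction \cite{Bae38}. Let $G$ have odd order $N$ and class at most $2$, so that $[x,y]=xyx^{-1}y^{-1}$ is central and multiplicative in each argument. Write $z^{1/2}=z^{(N+1)/2}$, and define $x+y=xy[x,y]^{-1/2}$. This operation is commutative, with neutral element $1$ and inverses $x^{-1}$. It is associative because both bracketings of $x+y+z$ equal $xyz([x,y][x,z][y,z])^{-1/2}$. Adding a central element is the same as multiplying by it, so the commutator is bi-additive. Thus $G$ becomes a Lie ring, in which $xy=x+y+\frac12[x,y]$.

Each structure is expressed in terms of the other, so a bijection between two such groups is a group isomorphism exactly when it is a Lie ring isomorphism. The new tables are computable in polynomial time. Hence Theorem~\ref{thm:lie} implies Theorem~\ref{thm:group}.

\subsection{Integer linear algebra}

The following is the only outside algorithm we need.

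\begin{fact}[Kannan--Bachem \cite{KB79}]\label{fact:KB}
The Smith normal form of an integer matrix, with its transforming matrices, is computable in deterministic polynomial time. In particular, one can decide in polynomial time whether a system of linear equations over $\Z$ has an integer solution.
\end{fact}

Applying this to the presentation given by an addition table, we can decompose an abelian group into cyclic summands, and so list its characters, in time polynomial in its order.

\section{Small frames in Lie rings}\label{sec:frames}

From now on, $L$ is a Lie ring of order $N$, and $s=\lceil\sqrt{\log(2N)}\,\rceil$, so that $2^{s^2}\ge 2N$.

\begin{definition}
A \emph{frame} of $L$ is a pair $(X,C)$, where $X$ is a tuple of elements and $C$ is an additive subgroup, such that
\[
L=\langle X\rangle+C\qquad\text{and}\qquad [C,C]\subseteq[X,X].
\]
It is \emph{small} if $X$ has length $10s$ and $C$ is the common kernel of $6s$ characters.
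\end{definition}

In this section we prove the following.

\begin{theorem}\label{thm:frame}
Every finite Lie ring has a small frame.
\end{theorem}

\subsection{Individualizing the forms of high rank}

A character $\lambda$ of $L$ gives an alternating form $f_\lambda(u,v)=\lambda([u,v])$.

\begin{lemma}\label{lem:random}
There are $u_1,\dots,u_{2s},v_1,\dots,v_{2s}\in L$ such that $\rk f_\lambda<3s$ for every character $\lambda$ that vanishes on all the brackets $[u_i,v_j]$.
\end{lemma}

\begin{proof}
Choose the $4s$ elements independently and uniformly. Fix $\lambda$ with $\rk f_\lambda\ge3s$, and let $T=\{f_\lambda(u,\cdot):u\in L\}$, so that $|T|\ge2^{3s}$. The characters $f_\lambda(u_i,\cdot)$ are independent and uniform in $T$. Let $J$ be the subgroup they generate. Since $T$ has at most $|T|^s$ subgroups of order at most $2^s$,
\[
\Pr\bigl[|J|\le2^s\bigr]\le|T|^s\,(2^s/|T|)^{2s}\le2^{-s^2}.
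\]
For any choice of the $u_i$ with $|J|>2^s$, the probability that all the $v_j$ lie in the common kernel of $J$ is $|J|^{-2s}<2^{-s^2}$. So $\lambda$ vanishes on all the $[u_i,v_j]$ with probability less than $2\cdot2^{-s^2}\le1/N$. A union bound over the at most $N$ choices of $\lambda$ finishes the proof.
\end{proof}

\subsection{Groups of low rank forms}

\begin{lemma}\label{lem:lowrank}
Let $\cF$ be an additive group of alternating forms on a finite abelian group $A$, all of rank at most $r$. Then there is a subgroup $C\le A$ of index at most $2^{2r}$ such that every form in $\cF$ vanishes on $C\times C$.
\end{lemma}

\begin{proof}
We use induction on $|A|$. Take $f\in\cF$ of maximum rank, and put $K=\rad f$. If $K=A$, take $C=A$. Otherwise it suffices to show that $\rk(g|_K)\le r/2$ for every $g\in\cF$. Induction then gives $C\le K$ with $[K:C]\le2^r$, and we have $[A:K]\le2^r$.

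Let $P=\rad g$, $Q=\rad(f+g)$, and $K_0=\rad(g|_K)$. The choice of $f$ gives $|P|,|Q|\ge|K|$. An element of $P\cap Q$ lies in the radicals of both $f$ and $g$, so $P\cap Q\le K_0$. Next, $g(P,K)=0$ and $g(Q,K)=-f(Q,K)=0$. Hence $(P+Q)\cap K\le K_0$, and so $|P+Q|\le[A:K]\,|K_0|$. Therefore
\[
|K|^2\le|P|\,|Q|=|P+Q|\,|P\cap Q|\le[A:K]\,|K_0|^2.
\]
That is, $[K:K_0]^2\le[A:K]\le2^r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frame}]
Take the elements from Lemma~\ref{lem:random}, and let $F$ be the subgroup generated by the $[u_i,v_j]$. The forms $f_\lambda$ with $\lambda(F)=0$ make up an additive group, and their ranks are at most $3s$. By Lemma~\ref{lem:lowrank}, they all vanish on some subgroup $C$ of index at most $2^{6s}$. Thus every character that kills $F$ kills $[C,C]$, which means $[C,C]\subseteq F$. The index bound makes $C$ the common kernel of $6s$ characters. Let $X$ consist of the $u_i$, the $v_j$, and $6s$ elements whose images generate $L/C$.
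\end{proof}

\section{Extending partial isomorphisms by linear equations}\label{sec:extension}

Let $L$ and $L'$ be Lie rings of odd order $N$. Throughout this section, fix a frame $(X,C)$ of $L$ with $X=(x_1,\dots,x_k)$, a tuple $X'=(x_1',\dots,x_k')$ in $L'$, and an additive subgroup $C'\le L'$. Call an isomorphism $\psi\colon L\to L'$ \emph{admissible} if $\psi(C)=C'$ and $\psi(x_i)=x_i'$ for all $i$. Let $\Gamma\le L\times L'$ be generated by the pairs $([x_i,x_j],[x_i',x_j'])$.

We write down linear conditions that an admissible isomorphism and its inverse satisfy, and drop the requirement that the two maps be mutually inverse.

\begin{definition}\label{def:link}
A \emph{link} is a pair of additive maps $\alpha\colon L\to L'$ and $\beta\colon L'\to L$ such that
\begin{enumerate}[label=(L\arabic*),leftmargin=3.2em]
\item $\alpha(C)\subseteq C'$ and $\beta(C')\subseteq C$;
\item $\alpha[x_i,u]=[x_i',\alpha u]$ and $\beta[x_i',v]=[x_i,\beta v]$ for all $i$, all $u\in L$, and all $v\in L'$;
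\item $([u,\beta v],\,[\alpha u,v])\in\Gamma$ for all $u\in C$ and $v\in C'$.
\end{enumerate}
A set $M\subseteq L\times L'$ is \emph{consistent} if there is a link with $\alpha u=v$ and $\beta v=u$ for all $(u,v)\in M$.
\end{definition}

Our main result in this section is that the relaxation loses nothing.

\begin{theorem}\label{thm:extension}
Suppose that an admissible isomorphism exists, and let $M\subseteq L\times L'$ contain all the pairs $(x_i,x_i')$. Then $M$ is consistent if and only if it is contained in the graph of an admissible isomorphism.
\end{theorem}

\subsection{Witt's theorem via Gauss sums}

An \emph{involution} of an associative unital ring is an additive map $*$ with $(yz)^*=z^*y^*$ and $y^{**}=y$.

\begin{lemma}\label{lem:witt}
Let $R$ be an associative unital ring of odd order with an involution, and let $I$ be a left ideal. If $a^*a\in1+I$, then there is $w\in a+I$ with $w^*w=1$.
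\end{lemma}

\begin{proof}
For $b\in R$ and a character $\chi$ of $(R,+)$, let $S_\chi(b)=\sum_{y\in b+I}\e(\chi(y^*y))$. Then
\[
\#\{y\in b+I:y^*y=1\}=\frac1{|R|}\sum_\chi\e(-\chi(1))\,S_\chi(b).
\]
This number is positive for $b=1$, so it suffices to prove that $S_\chi(a)=S_\chi(1)$ for every $\chi$.

Fix $\chi$, and define a symmetric form $B(y,z)=\chi\bigl(\tfrac12(y^*z+z^*y)\bigr)$. It satisfies $B(y,y)=\chi(y^*y)$ and $B(ry,z)=B(y,r^*z)$. The second identity shows that $I^\perp=\{c\in R:B(c,I)=0\}$ is a left ideal. Put $D_b=(b+I)\cap I^\perp$, which is either empty or a coset of $D_0$.

\paragraph{Evaluating the sums.}
We have $B(y,y)-B(z,z)=B(y+z,y-z)$. As $|R|$ is odd, $(y,z)\mapsto(y+z,y-z)$ is a bijection from $(b+I)\times I$ to $(b+I)^2$. Hence
\[
S_\chi(b)\,\overline{S_\chi(0)}=\sum_{u,v\in b+I}\e(B(u,v))=|I|\sum_{u\in D_b}\e(B(u,b)).
\]
If $u,c\in D_b$, then $B(u,b)=B(u,c)=B(c,c)$, because $b-c$ and $u-c$ lie in $I$. Taking $b=c=0$ gives $|S_\chi(0)|^2=|I|\,|D_0|\neq0$. Dividing by $\overline{S_\chi(0)}$, we obtain
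\begin{equation}\label{eq:gauss}
S_\chi(b)=
\begin{cases}
0&\text{if }D_b=\emptyset,\\
S_\chi(0)\,\e(B(c,c))&\text{if }c\in D_b.
\end{cases}
\end{equation}

\paragraph{Comparing the two cosets.}
Since $I$ and $I^\perp$ are left ideals and $a^*a\in1+I$, we have $aD_1\subseteq D_a$ and $a^*D_a\subseteq D_1$. So if $D_1$ is empty, then so is $D_a$, and both sums are zero. Otherwise take $c\in D_1$. Then $ac\in D_a$ and $a^*ac\in D_1$, so $a^*ac-c\in I$ and
\[
B(ac,ac)=B(c,a^*ac)=B(c,c).
\]
By \eqref{eq:gauss}, $S_\chi(a)=S_\chi(1)$.
\end{proof}

\begin{remark}
Odd order is needed. Let $R$ be the ring of $3\times3$ matrices over $\F_2$ with transposition, and let $I$ be the annihilator of the column $u=(1,1,1)^t$. If $a$ has first row $(1,1,1)$ and zeros elsewhere, then $a^*au=u$ and $au\neq u$. But every $w$ with $w^*w=1$ has rows of odd weight, and so fixes $u$.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:extension}}

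\paragraph{The if direction.}
Let $\psi$ be admissible. We check that $(\psi,\psi^{-1})$ is a link. Conditions (L1) and (L2) are immediate. For (L3), note that $\Gamma$ is the graph of the restriction of $\psi$ to $[X,X]$. The element $[u,\psi^{-1}v]$ lies in $[C,C]\subseteq[X,X]$, and $\psi$ maps it to $[\psi u,v]$. So every subset of the graph of $\psi$ is consistent.

\paragraph{The only if direction.}
Use an admissible isomorphism to identify $L'$ with $L$. Then $X'=X$, $C'=C$, and $\Gamma=\{(z,z):z\in[X,X]\}$. In the presence of (L1), condition (L3) becomes
\begin{equation}\label{eq:adjoint}
[\alpha u,v]=[u,\beta v]\qquad(\forall u,v\in C).
\end{equation}
The links now form a ring $R$ with involution, with componentwise addition and
\[
(\alpha_1,\beta_1)(\alpha_2,\beta_2)=(\alpha_1\alpha_2,\beta_2\beta_1),\qquad(\alpha,\beta)^*=(\beta,\alpha).
\]
Indeed, these operations clearly preserve (L1) and (L2). Products satisfy \eqref{eq:adjoint} because the maps preserve $C$, and $*$ preserves \eqref{eq:adjoint} because the bracket is antisymmetric. The order of $R$ is odd, since $NR=0$.

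Let $a=(\alpha,\beta)$ be a link witnessing that $M$ is consistent. Let $I$ be the left ideal of links whose first component kills $u$ for every $(u,v)\in M$. For each such pair we have $\beta\alpha u=\beta v=u$, so $a^*a\in1+I$. Lemma~\ref{lem:witt} gives a link $(\psi,\theta)\in a+I$ with $\theta\psi=1$. Thus $\psi$ is an additive bijection, $\psi(C)=C$, and $\psi u=\alpha u=v$ for all $(u,v)\in M$. In particular, $\psi x_i=x_i$ for all $i$.

It remains to see that $\psi$ preserves the bracket. By (L2), $\psi[x_i,u]=[\psi x_i,\psi u]$ for all $u\in L$. Taking $u=x_j$ shows that $\psi$ fixes $[X,X]$ pointwise. For $u,v\in C$ we have $[u,v]\in[X,X]$, and so \eqref{eq:adjoint} gives
\[
[\psi u,\psi v]=[u,\theta\psi v]=[u,v]=\psi[u,v].
\]
Since $L=\langle X\rangle+C$, and the bracket is bi-additive and antisymmetric, $\psi$ preserves all brackets. Hence $\psi$ is an admissible isomorphism whose graph contains $M$. \qed

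\section{The algorithm for odd order Lie rings}

The algorithm is shown in Figure~\ref{fig:algorithm}.

\begin{figure}[ht]
\begin{framed}
\noindent\textbf{Lie Ring Isomorphism Algorithm}

\noindent\textbf{Input:} Lie rings $L$ and $L'$ of the same odd order $N$.

\noindent\textbf{Output:} An isomorphism $L\to L'$, or ``not isomorphic''.
\begin{enumerate}
\item Find a small frame $(X,C)$ of $L$ by exhaustive search.
\item For each $X'\in(L')^{10s}$, and each common kernel $C'$ of $6s$ characters of $L'$:
\begin{enumerate}
\item Set $M=\{(x_i,x_i'):1\le i\le10s\}$.
\item For each $u\in L$ in turn, search for $v\in L'$ such that $M\cup\{(u,v)\}$ is consistent. If there is one, add the first such pair to $M$.
\item If $M$ is the graph of an isomorphism, output it and stop.
\end{enumerate}
\item Output ``not isomorphic''.
\end{enumerate}
\end{framed}
\caption{Greedy construction of an isomorphism.}\label{fig:algorithm}
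\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:lie}]
\emph{Correctness.} Step 1 succeeds by Theorem~\ref{thm:frame}, and any map that is output has been verified in Step 2(c). Conversely, suppose that $\varphi\colon L\to L'$ is an isomorphism, and consider the iteration with $X'=\varphi(X)$ and $C'=\varphi(C)$. We claim that $M$ always lies in the graph of some admissible isomorphism $\psi$. At the start we may take $\psi=\varphi$. When $u$ is processed, the choice $v=\psi(u)$ is consistent by Theorem~\ref{thm:extension}, so some pair is added. Whichever pair it is, the same theorem shows that the claim still holds, possibly for a different $\psi$. At the end, $M$ contains a pair $(u,v)$ for every $u\in L$, so it is the whole graph of an isomorphism.

\emph{Running time.} Steps 1 and 2 each examine at most $N^{16s}$ candidates. Checking a frame or an isomorphism takes polynomial time, and each candidate in Step 2 needs at most $N^2$ consistency tests.

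To test consistency, decompose the additive groups of $L$ and $L'$ into cyclic summands, and take the integer coordinates of the $2N$ values $\alpha u$ and $\beta v$ as unknowns. Additivity, (L1)--(L3), and the conditions imposed by $M$ amount to polynomially many constraints. Each says that a $\Z$-linear function of the unknowns lies in a given coset of a given subgroup of $L$, $L'$, or $L\times L'$. Introduce further integer unknowns for the coefficients of generators of that subgroup, and for multiples of the orders of the cyclic summands. The result is a system of linear equations over $\Z$ of size $N^{O(1)}$, which Fact~\ref{fact:KB} solves in time $N^{O(1)}$.

The total time is $N^{16s+O(1)}=N^{O(\sqrt{\log N})}$.
\end{proof}

Together with Section~\ref{sec:baer}, this proves Theorem~\ref{thm:group}.

\begin{thebibliography}{IMQSZ24}

\bibitem[Bae38]{Bae38}
R.~Baer. Groups with abelian central quotient group. \emph{Trans. Amer. Math. Soc.}, 44:357--386, 1938.

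\bibitem[BW12]{BW12}
P.~A. Brooksbank and J.~B. Wilson. Computing isometry groups of Hermitian maps. \emph{Trans. Amer. Math. Soc.}, 364:1975--1996, 2012.

\bibitem[Fir15]{Fir15}
U.~A. First. Witt's extension theorem for quadratic spaces over semiperfect rings. \emph{J. Pure Appl. Algebra}, 219, 2015. arXiv:1408.0522.

\bibitem[Fla62]{Fla62}
H.~Flanders. On spaces of linear transformations with bounded rank. \emph{J. London Math. Soc.}, 37:10--16, 1962.

\bibitem[GIQS26]{GIQS26}
J.~A. Grochow, G.~Ivanyos, Y.~Qiao, and X.~Sun. Beyond odd characteristic: Faster isomorphism testing of 2-groups of Frattini class 2. In \emph{FOCS}, 2026. arXiv:2610.00874.

\bibitem[GQSS25]{GQSS25}
J.~A. Grochow, Y.~Qiao, K.~E. Stange, and X.~Sun. On the complexity of isomorphism problems for tensors, groups, and polynomials V: over commutative rings. In \emph{STOC}, 2025. Theorem numbers refer to arXiv:2611.00735.

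\bibitem[HS10]{HS10}
E.~Haramaty and A.~Shpilka. On the structure of cubic and quartic polynomials. In \emph{STOC}, 2010.

\bibitem[IMQSZ24]{IMQSZ24}
G.~Ivanyos, E.~Mendoza, Y.~Qiao, X.~Sun, and C.~Zhang. Faster isomorphism testing of $p$-groups of Frattini class 2. In \emph{FOCS}, 2024.

\bibitem[IQ19]{IQ19}
G.~Ivanyos and Y.~Qiao. Algorithms based on $*$-algebras, and their applications to isomorphism of polynomials with one secret, group isomorphism, and polynomial identity testing. \emph{SIAM J. Comput.}, 48:926--963, 2019.

\bibitem[KB79]{KB79}
R.~Kannan and A.~Bachem. Polynomial algorithms for computing the Smith and Hermite normal forms of an integer matrix. \emph{SIAM J. Comput.}, 8:499--507, 1979.

\bibitem[Mil78]{Mil78}
G.~L. Miller. On the $n^{\log n}$ isomorphism technique. In \emph{STOC}, 1978.

\bibitem[QZ26]{QZ26}
Qiao and Zhang. Work on polynomial-time finite group isomorphism, 2026, Theorem~9.1, as quoted in \cite{ZWZ26}.

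\bibitem[Rei75]{Rei75}
H.~Reiter. Witt's theorem for noncommutative semilocal rings. \emph{J. Algebra}, 35:483--499, 1975.

\bibitem[Sun23]{Sun23}
X.~Sun. Faster isomorphism for $p$-groups of class 2 and exponent $p$. In \emph{STOC}, 2023. arXiv:2303.15412.

\bibitem[Sun26]{Sun26}
X.~Sun. Faster isomorphism for groups of class 2. arXiv:2611.05920, 2026.

\bibitem[ZWZ26]{ZWZ26}
W.~Zhang, Z.~Wang, and J.~Zhuang. On applications of polynomial-time group isomorphism algorithm. arXiv:2611.18084, 2026.

\end{thebibliography}

\end{document}
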